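\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Card}{\texttt{Card}}
\newcommand{\Ord}{\texttt{Ord}}
\newcommand{\dtv}{d_{\textsf{TV}}}
\newcommand{\blk}[2]{\langle #1,#2\rangle}

\title{The Cardinal Complexity of Online Ordinal Problems:\\ Tight Bounds in the Whole Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online ordinal problem, the reward depends on the $n$ input values only through their relative order. Gravin, Sun, and Tang showed that the values can be drawn from $\{1,\dots,N\}$ so that no algorithm beats the best comparison-based one by more than a factor $1+\eps$, if $N$ is a large enough tower of exponents. Their bounds, even when combined with earlier work of Jakobsen, leave a gap of $n^{\Theta(n)}$ at the top of the tower.

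We close this gap. More generally, we determine the optimal factor $V(n,N)$ for all $N\ge n\ge2$, up to absolute constants in its logarithm. If the $(n-2)$-fold logarithm of $N$ is at least $2$, then $V(n,N)=1+\Theta(1/\log^{(n-2)}N)$. If $N$ falls short of this by $D$ levels of exponentiation, then $V(n,N)=2^{\Theta(D)}$. In particular, for all $n$ and all $\eps$ below an absolute constant, the range needed is a tower of $n-2$ twos with $\Theta(1/\eps)$ on top. We also show that one task, predicting the relative rank of every arrival, is the worst case for every distribution of the values.
\end{abstract}

\section{Introduction}

Two different numbers are written on two cards, and a random card is turned over. Cover~\cite{Cover} observed that a random threshold tells, with probability above $1/2$, whether it carries the larger number. Diamond~\cite{Diamond} proposed the following version with $n$ cards.

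\begin{tcolorbox}[frame empty]
\textbf{Rank Prediction.} An adversary writes $n$ distinct numbers on $n$ cards. The cards are shuffled and turned over one by one. Before each card is turned, the player announces where its number will fall among those already seen. She receives $n!$ if every announcement is correct, and nothing otherwise.
\end{tcolorbox}

A player who can only compare numbers earns exactly $1$ in expectation. Diamond proved that a player who reads them can earn more. The same question arises for the secretary problem and its many relatives, where impossibility results are usually proved for comparison-based algorithms and then have to be extended to all algorithms.

Gravin, Sun, and Tang~\cite{GST} gave such an extension for every task with an ordinal objective. They also asked how large the input values must be for it to hold, and called this the \emph{cardinal complexity}. We answer the question for worst-case tasks, for every input length and every range of values.

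\subsection{Model: Online Ordinal Problems}

We use the model of~\cite{GST}. There are $n$ elements. Their values are given by an $n$-element set $S\subseteq[N]$ and a ranking $\sigma$ that assigns the members of $S$ to the elements. The elements arrive in an order $\pi$, and the algorithm takes an action after each arrival. A \emph{task} consists of the action sets, distributions for $\sigma$ and $\pi$, and a reward $R(\mathbf a,\sigma,\pi)\ge0$ for every action sequence $\mathbf a$. Infeasible sequences have reward $0$. The set $S$ is drawn from a distribution $\F$, and $S,\sigma,\pi$ are independent.

A \emph{cardinal} algorithm sees the identities and values of the elements that have arrived. An \emph{ordinal} algorithm sees only their identities and relative order. Both may be randomized. Let $\Card(\F)$ and $\Ord$ be their optimal expected rewards.

\paragraph{Advantage.} Let $\adv(\F)$ be the least number such that $\Card(\F)\le\adv(\F)\cdot\Ord$ for every task on $n$ elements. We study
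\[
V(n,N)=\min_{\F}\adv(\F)\qquad\text{and}\qquad N^*(n,\eps)=\min\{N\ge n: V(n,N)\le1+\eps\}.
\]

\paragraph{Notation.} Logarithms are binary, and $\log^{(k)}$ is the $k$-fold logarithm. Put $\tw_0(x)=x$ and $\tw_{k+1}(x)=2^{\tw_k(x)}$. The \emph{height} $h=h(N)$ is the largest integer $h\ge2$ with $\tw_{h-2}(2)\le N$, so $h=\log^*N+O(1)$. For $S=\{s_1<\dots<s_n\}$ we write $S_I=\{s_i:i\in I\}$ and $S_{-i}=S\setminus\{s_i\}$. Unless stated otherwise, constants hidden in $O,\Omega,\Theta$ are absolute.

\subsection{Our Contributions}

The main theorem of~\cite{GST} bounds $N^*(n,\eps)$ by a tower of $n-1$ copies of $O(n^3(n!)^2/\eps)$. Their reduction can also be run with an earlier distribution of Jakobsen~\cite{Jakobsen}. Together with the lower bound of~\cite{GST}, this gives the best estimates we know of: for $\eps$ small enough in terms of $n$,
\[
\tw_{n-2}\left(\Omega\left(\frac1{(6n)^{7n}\eps}\right)\right)\le N^*(n,\eps)\le\tw_{n-2}\left(O\left(\frac{n^3(n!)^2}{\eps}\right)\right).
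\]
Our main result determines $\log V(n,N)$ up to a constant factor, with no restriction on the parameters.

\begin{theorem}\label{thm:main}
For all $N\ge n\ge2$,
\[
V(n,N)=\begin{cases}
1+\Theta\left(1/\log^{(n-2)}N\right)&\text{if } h(N)\ge n,\\[2pt]
2^{\Theta(n-h(N))}&\text{if } h(N)<n.
\end{cases}
\]
\end{theorem}

The proof gives explicit bounds on the cardinal complexity, in which $n$ affects only the height of the tower.

\begin{corollary}\label{cor:main}
For all $n\ge2$ and $0<\eps\le10^{-10}$,
\[
\tw_{n-2}\left(\frac{10^{-10}}{\eps}\right)\le N^*(n,\eps)\le\tw_{n-2}\left(\frac1\eps+O\left(\log\frac2\eps\right)\right).
\]
The upper bound holds for all $0<\eps\le1$.
\end{corollary}

We have not tried to optimize the constant $10^{-10}$.

\paragraph{A Hardest Task.} The factorial loss in~\cite{GST} comes from converting a total variation bound into a multiplicative guarantee. We use instead a system of pointwise inequalities, called a \emph{cover}, and this loses nothing. Theorem~\ref{thm:exact} computes $\adv(\F)$ exactly and shows that rank prediction attains it for every $\F$. Hence our lower bounds also hold when $\F$ may be tailored to the task.

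\paragraph{Die Guessing and Indistinguishable Sets.} In the die guessing game of~\cite{GST}, one uniformly random element of $S$ is hidden and the player must name its rank. We improve the factor $(6n)^{-7n}$ in their lower bound for this game to $n^{-2}$ (Corollary~\ref{cor:die}). We also obtain random sets whose subsets of each given size are $\eps$-indistinguishable, with $(1+o(1))/\eps$ on top of the tower (Corollary~\ref{cor:osi}). The construction in~\cite{Jakobsen} gives $O(n^2/\eps)$ there.

\subsection{Related Work}

The closest works are~\cite{GST} and~\cite{Jakobsen}. Jakobsen studied random sets with indistinguishable subsets, motivated by the timing of extensive-form games~\cite{JSC}. He proved that they need a range of $\tw_{n-2}(\Theta(1/\eps))$, where the constants and the admissible values of $\eps$ depend on $n$. Our base cases $n=2,3$ are the consecutive pairs and arithmetic progressions used in both papers.

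Ferguson~\cite{Ferguson} and Gnedin~\cite{Gnedin} compared cardinal and ordinal rules in the game of googol. Moran, Snir, and Manber~\cite{MSM} used Ramsey's theorem for a similar comparison of decision trees. The reduction of~\cite{GST} and its underlying distribution have recently been applied to secretary problems with predictions~\cite{Pred1,Pred2}.

Two of our tools are borrowed. Replacing numbers by their most significant differing bit goes back to the stepping-up lemma~\cite{EHR}. Bun, Nissim, Stemmer, and Vadhan~\cite{BNSV} used common prefixes both to construct hard instances of the private interior point problem and to solve it recursively; see also~\cite{KLMNS}. Lemma~\ref{lem:step} adapts their construction, and the descents of Section~\ref{sec:lower} are a recursion of the same kind. Our lower bound has to spend only one element per level, and must not lose a factor that grows with the number of levels.

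\subsection{Road Map}

Section~\ref{sec:covers} constructs covers, and Section~\ref{sec:universal} relates them to online tasks. Section~\ref{sec:lower} presents the lower bound, whose main argument is in Appendix~\ref{app:lower}. Section~\ref{sec:small} gives the upper bound for small ranges and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:open} lists open questions.

\section{Covers}\label{sec:covers}

A $k$-element set $X\subseteq[N]$ cuts $[N]\setminus X$ into $k+1$ intervals, some possibly empty. We call them the \emph{gaps} of $X$.

\begin{definition}
An \emph{$n$-cover} of $[N]$ is a function $W\ge0$ on the subsets of $[N]$ of size at most $n$ such that
\begin{equation}\label{eq:cover}
W(X)\ge\sum_{x\in G}W(X\cup\{x\})\qquad\text{whenever $|X|<n$ and $G$ is a gap of $X$,}
\end{equation}
and whose \emph{mass} $\mu(W)=\sum_{|S|=n}W(S)$ is positive. Its \emph{cost} is $W(\emptyset)/\mu(W)$. Let $\kappa(n,N)$ be the infimum of the costs of all $n$-covers of $[N]$.
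\end{definition}

Extending a cover by zero shows that $\kappa(n,N)$ is nonincreasing in $N$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:construction}
Let $n\ge2$ and $L\ge4$ be integers. If $N\ge\tw_{n-2}(L+6\log L)$, then $\kappa(n,N)\le1+\frac1{L-3}$.
\end{lemma}

We first show how to add one element at the price of one exponential.

\begin{lemma}\label{lem:step}
For all integers $M\ge n$ and $b\ge2$, we have $\kappa(n+1,b^M)\le(1-1/b)^{-n}\kappa(n,M)$.
\end{lemma}

\begin{proof}
Let $W$ be an $n$-cover of $[M]$. Identify $[b^M]$ with the strings of $M$ digits in base $b$, where digit $M$ is the most significant. Let $C_t(x)$ be the set of strings that agree with $x$ above digit $t$ and whose digit $t$ is one more than that of $x$. This set has $b^{t-1}$ members, unless digit $t$ of $x$ is $b-1$, when it is empty.

Call $X=\{x^0<\dots<x^k\}$ a \emph{comb} of \emph{shape} $U=\{t_1<\dots<t_k\}$ if $x^i\in C_{t_i}(x^0)$ for all $i\ge1$. Define
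\[
W'(X)=W(U)\prod_{t\in U}b^{-(t-1)}\quad\text{for combs of shape $U$},\qquad W'(\emptyset)=b^MW(\emptyset),
\]
and let $W'$ vanish on all other sets. Singletons are combs of empty shape, so \eqref{eq:cover} holds for $X=\emptyset$.

Deleting $x^i$ with $i\ge1$ from a comb leaves a comb of shape $U\setminus\{t_i\}$. Deleting $x^0$ leaves a comb of shape $U\setminus\{t_1\}$, because $x^0$ and $x^1$ agree above digit $t_1$. So if a nonempty $X$ is not a comb, both sides of \eqref{eq:cover} vanish.

Now let $X$ be a comb of shape $U$, let $G$ be a gap of $X$, and suppose that $z\in G$ extends $X$ to a comb. The new shape is $U\cup\{t\}$, where $t$ lies in a gap $H$ of $U$ determined by $G$. If $G$ is to the right of $x^0$, then $z\in C_t(x^0)$. If $G$ is to the left of $x^0$, then $x^0\in C_t(z)$. In both cases $t$ determines digits $t,\dots,M$ of $z$, which leaves at most $b^{t-1}$ choices. Therefore
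\[
\sum_{z\in G}W'(X\cup\{z\})\le\sum_{t\in H}W(U\cup\{t\})\prod_{u\in U}b^{-(u-1)}\le W'(X).
\]
Finally, a shape of size $n$ allows $b^M(1-1/b)^n$ choices of $x^0$, so $\mu(W')=b^M(1-1/b)^n\mu(W)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
\textbf{The case $n=2$.} In $[L+1]$, give weight $1$ to every singleton and every pair $\{x,x+1\}$, and weight $L+1$ to $\emptyset$. This is a cover of cost $1+1/L$.

\smallskip\noindent\textbf{The case $n=3$.} Let $N_3=(L^2+1)2^L$. In $[N_3]$, give weight $1$ to the triples $\{x,x+2^u,x+2^{u+1}\}$ with $0\le u<L$ and to the pairs $\{x,x+2^u\}$ with $0\le u\le L$. Give weight $L+1$ to every singleton, $(L+1)N_3$ to $\emptyset$, and $0$ to all other sets.

Every pair inside a weighted triple is weighted, and each gap of a pair contains at most one point that completes an arithmetic progression. A point has at most $L+1$ partners on each side. So this is a cover. Its mass is at least $L(N_3-2^L)$, and hence
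\[
\kappa(3,N_3)\le(1+1/L)(1+1/L^2).
\]

\smallskip\noindent\textbf{Inductive construction.} For $k\ge3$ put $N_{k+1}=N_k^{2N_k}$, and apply Lemma~\ref{lem:step} with $M=N_k$ and $b=N_k^2$. Since $k\le N_k$, we have $(1-N_k^{-2})^k\ge1-1/N_k$. Moreover $\prod_{k\ge3}(1-1/N_k)\ge1-2/N_3\ge(1+1/L^2)^{-1}$. Thus for all $n\ge3$,
\[
\kappa(n,N_n)\le(1+1/L)(1+1/L^2)^2\le1+\frac1{L-3}.
\]
To bound $N_n$, let $Z_k=4N_k\log N_k$. Then $\log N_{k+1}=Z_k/2$, so $\log Z_{k+1}=2+Z_k/2+\log(Z_k/2)\le Z_k$. Using $L^2+1\le2L^2$ and $\log N_3\le3L$, we get $\log Z_3\le L+3\log L+5\le L+6\log L$. Hence $N_n\le Z_n\le\tw_{n-2}(L+6\log L)$.
\end{proof}

\section{Universal Construction}\label{sec:universal}

Rank prediction is a task in our model: $\pi$ is fixed, $\sigma$ is uniform, and the action after each arrival is a prediction of the next relative rank. These ranks are independent and uniform, so $\Ord=1$. The expected reward of a deterministic cardinal algorithm on a set $S$ is the number of orderings of $S$ on which all its predictions are correct.

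Given $\F$, let $W_\F(S)=\Pr_\F[S]$ for $|S|=n$, and for smaller sets let
\[
W_\F(X)=\max_{G\text{ a gap of }X}\ \sum_{x\in G}W_\F(X\cup\{x\}).
\]
This is an $n$-cover of mass $1$.

\begin{theorem}\label{thm:exact}
For every $\F$ we have $\adv(\F)=W_\F(\emptyset)$, and this equals the value $\Card(\F)$ of rank prediction. Moreover, $V(n,N)=\kappa(n,N)$.
\end{theorem}

\begin{proof}
Let $W$ be any cover of mass $1$, and let $\F$ be its restriction to $n$-element sets. We claim that $\adv(\F)\le W(\emptyset)$. Fix a task and a cardinal algorithm. The following ordinal algorithm keeps a set $X$ of artificial values, ordered like the elements seen so far. Initially $X=\emptyset$.

\begin{tcolorbox}[frame empty]
\begin{enumerate}
\item When an element arrives, let $G$ be the gap of $X$ given by its relative rank.
\item Choose $x\in G$ with probability $W(X\cup\{x\})/W(X)$. With the remaining probability, give up and act arbitrarily from then on.
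\item Add $x$ to $X$, show the element to the cardinal algorithm with value $x$, and copy its action.
\end{enumerate}
\end{tcolorbox}

By \eqref{eq:cover}, the probabilities in step 2 sum to at most $1$. Fix $\sigma$ and $\pi$. The probability of ending with $X=S$ telescopes to $W(S)/W(\emptyset)$, and in that event the reward is the one the cardinal algorithm earns on $(S,\sigma,\pi)$. Rewards are nonnegative, so $\Ord\ge\Card(\F)/W(\emptyset)$. This proves the claim.

In rank prediction, let the algorithm always predict a gap that attains the maximum in the definition of $W_\F$. Unrolling that definition shows that its expected reward is $W_\F(\emptyset)$. So for this task $W_\F(\emptyset)\le\Card(\F)\le\adv(\F)\le W_\F(\emptyset)$. The claim gives $V\le\kappa$, and the equality $\adv(\F)=W_\F(\emptyset)$ gives $V\ge\kappa$.
\end{proof}

Lemma~\ref{lem:construction} with $L=\lceil1/\eps\rceil+3$ now proves the upper bound in Corollary~\ref{cor:main}. The same distribution has indistinguishable subsets.

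\begin{corollary}\label{cor:osi}
If $\adv(\F)\le1+\eps$ and $S\sim\F$, then $\dtv(S_I,S_J)\le\eps$ for all $I,J\subseteq[n]$ with $|I|=|J|$.
\end{corollary}

\begin{proof}
Let $W_k$ be the restriction of $W_\F$ to $k$-element sets. By \eqref{eq:cover}, deleting the $j$-th smallest element maps $W_k$ to a measure dominated by $W_{k-1}$, for every $j$. So $W_{|I|}$ dominates the laws of both $S_I$ and $S_J$, and its total weight is at most $W_\F(\emptyset)\le1+\eps$.
\end{proof}

\section{Cardinal Complexity: General Lower Bound}\label{sec:lower}

Let $M_0=N$ and $M_{d+1}=\lceil\log M_d\rceil+1$. Since $\log(x+3)+2\le\log x+3$ for $x\ge3$, induction gives the first of the following bounds, and the others follow from $\log^{(h-2)}N<4$:
\begin{equation}\label{eq:range}
M_d\le\log^{(d)}N+3\quad(d\le h-2),\qquad M_{h-1}\le4,\qquad M_d\le3\quad(d\ge h).
\end{equation}

\begin{theorem}\label{thm:lower}
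Let $N\ge n\ge2$ and $h=h(N)$.
\begin{enumerate}
\item[(a)] $V(n,N)\ge1+10^{-9}/M_{n-2}$.
\item[(b)] If $n-h\ge24000$, then $V(n,N)\ge2^{(n-h)/1000}$.
\end{enumerate}
\end{theorem}

We prove this through a game in which the player, rather than chance, decides which values are revealed.

\paragraph{Probing Game.} The adversary fixes $S=\{s_1<\dots<s_n\}\subseteq[N]$. All indices start hidden, and the score starts at $1$. A move is a \emph{test} $(J,\theta)$, where $J$ is an interval of hidden indices and $\theta$ is a threshold. The values $s_i$ with $i\in J$ are revealed. If $a$ of them are below $\theta$, the score is multiplied by $\binom{|J|}a$. To \emph{open} an index is to test it alone, which leaves the score unchanged. The player may stop at any time. Note that the score never decreases.

\begin{lemma}\label{lem:probing}
If a randomized player has expected score at least $\gamma$ on every $S$, then $V(n,N)\ge\gamma$.
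\end{lemma}

\begin{proof}
Fix the player's random choices, and let her open all remaining indices when she stops. We build an algorithm for rank prediction. It labels the arriving values with indices and reports the value labeled $i$ to the player as $s_i$.

A test $(J,\theta)$ is carried out on the next $|J|$ arrivals. Before each of them, let $J'$ be the interval of unused labels in $J$. Predict the relative rank $1+|\{\text{used labels smaller than }\min J'\}|$. Give the arriving value the label $\min J'$ if it is below $\theta$, and $\max J'$ otherwise. If the labels ever contradict the values, continue arbitrarily.

Consider the tests that the player makes on $S$, and let their values arrive test by test. Within a test, take any shuffle of the values below $\theta$, in increasing order, with the other values, in decreasing order. In every such ordering each $s_i$ receives the label $i$, so all predictions are correct. The number of these orderings is the score. Thus $\Card(\F)\ge\gamma$ for every $\F$, while $\Ord=1$.
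\end{proof}

\paragraph{Views and Descents.} For integers $x,y\ge0$, let $\blk xy$ be the smallest dyadic interval $[j2^k,(j+1)2^k)$ with $j,k\ge0$ that contains both, and let $\delta(x,y)=k$. Dyadic intervals that intersect are nested. If $x<y$, then $x$ lies in the left half of $\blk xy$ and $y$ in the right half.

A \emph{view} of depth $d$ is an interval of indices, called the \emph{window}, together with a nondecreasing map $\phi:[N]\to\{0,\dots,M_d-1\}$. We number the indices of the window by \emph{positions} $1,\dots,m$, and write $y_1\le\dots\le y_m$ for the corresponding values $\phi(s_i)$. Since $\phi$ is monotone, a threshold on these values is also a threshold on the original ones. The \emph{initial view} has depth $0$, window $[n]$, and $\phi(x)=x-1$.

A \emph{left descent} removes position $1$, and a \emph{right descent} removes position $m$. They replace $\phi$ by
\[
x\mapsto\delta\bigl(y_1,\max\{\phi(x),y_1\}\bigr)\qquad\text{and}\qquad x\mapsto\lceil\log M_d\rceil-\delta\bigl(\min\{\phi(x),y_m\},y_m\bigr),
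\]
respectively. The result is a view of depth $d+1$. To perform a descent, the player needs only the value at the removed position.

\begin{lemma}\label{lem:short}
A player who knows $\phi$ and the window can choose a random position $i'$, and then compute a random threshold from the values at positions other than $i',i'+1$, with the following guarantee. If the view has depth $d$ and $y_1<y_m$, there is a position $i$, determined by the view and $S$, such that with probability at least $1/(m^2M_{d+m-2})$ we have $i'=i$ and the threshold separates positions $i$ and $i+1$.
\end{lemma}

\begin{proof}
Consider the following sequence of descents. While the current values $z_1\le\dots\le z_k$ have $k\ge3$, descend left if $\delta(z_1,z_2)<\delta(z_1,z_k)$, and right otherwise. In the second case $z_2$ lies in the right half of $\blk{z_1}{z_k}$, so $\delta(z_{k-1},z_k)<\delta(z_1,z_k)$. In both cases the first and last values remain distinct. After $m-2$ descents, two positions $i,i+1$ of the original window are left, and their values differ.

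The player guesses $i$ and, if $i>1$, the step $j$ at which position $i-1$ is removed. Both guesses are right with probability at least $1/m^2$. She can then reproduce every descent. If the current window starts at $i$, the descent is right, and if it ends at $i+1$, the descent is left. If it starts at $i-1$, the descent is left exactly at step $j$. In the remaining case she knows $z_1,z_2,z_k$. At the end she draws the threshold uniformly from $\{1,\dots,M_{d+m-2}-1\}$.
\end{proof}

\begin{corollary}\label{cor:die}
Let $\gamma=1/(n^2M_{n-2})$. Die guessing can be won with probability at least $(1+\gamma)/n$ on every $S$. Also, for every $\F$ there is an $i$ with $\dtv(S_{-i},S_{-(i+1)})\ge\gamma$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:short} to the initial view. Given $n-1$ values, compute the threshold $\theta$ from all but the $i'$-th smallest. Answer $i'+1$ if that value is below $\theta$, and $i'$ otherwise. The number of hidden indices for which this is correct is
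\[
\mathbf 1[s_{i'}<\theta]+\mathbf 1[s_{i'+1}\ge\theta]=1+\mathbf 1[s_{i'}<\theta\le s_{i'+1}].
\]
This proves the first claim. For the second, fix the random choices so that $s_{i'}<\theta\le s_{i'+1}$ has probability at least $\gamma$ under $\F$. The answer then distinguishes $S_{-i'}$ from $S_{-(i'+1)}$.
\end{proof}

\subsection{Proof Sketch}

Lemma~\ref{lem:short} loses a factor $m^2$, so we use it only on windows of constant size. To reach such a window, the player opens a sparse grid of indices and reads the direction of each descent from it. Two things can go wrong, and she profits from both.

First, the values may split into two sizeable groups at a threshold she can compute. A test across this split scores a large binomial coefficient, which more than pays for guessing where and when the split occurs.

Second, a few values at one end may lie far from the rest. Descending on such an outlier could merge almost all other values. The player discards $O(t)$ positions when there are $t$ outliers, and arranges her tests so that these outliers multiply her score by $2^{\Omega(t)}$ on average.

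A structural lemma shows that there are no other obstacles. If neither occurs, she reaches a short window. If $n$ is much larger than $h(N)$, at most $h(N)$ descents are possible, so she meets either a large split or $\Omega(n-h(N))$ outliers. Appendix~\ref{app:lower} gives the complete proof.

\section{Cardinal Complexity: Small Ranges}\label{sec:small}

We now show that a missing level of the tower costs only a constant factor.

\begin{theorem}\label{thm:small}
For all $N\ge n\ge2$, we have $V(n,N)\le2^{4\max\{n-h(N),0\}+13}$.
\end{theorem}

\begin{lemma}\label{lem:catalan}
For all $N\ge n$, we have $\kappa(n,N)\le4^n$.
\end{lemma}

\begin{proof}
Take $N=n$ and let $W(X)=\prod_G\Cat_{|G|}$, a product of Catalan numbers over the gaps of $X$. The Catalan recurrence gives \eqref{eq:cover}. The cost is $\Cat_n\le4^n$.
\end{proof}

\begin{lemma}\label{lem:double}
For $0\le r\le n\le M$, we have $\kappa(n+r,2M)\le16^r\kappa(n,M)$.
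\end{lemma}

\begin{proof}
Let $W$ be an $n$-cover of $[M]$, and divide $[2M]$ into the cells $\{2u-1,2u\}$ for $u\in[M]$. For $X\subseteq[2M]$, let $U\subseteq[M]$ be the set of cells that $X$ meets. Put $a=n-|U|$ and $b=r-(|X|-|U|)$. Define
\[
W'(X)=\omega(a,b)W(U),\qquad\omega(a,b)=2^{a+b}\binom{a+b}{b},
\]
where $\omega$ and $W'$ are zero if $a<0$ or $b<0$.

Let $|X|<n+r$, so that $a+b\ge1$, and let $G$ be a gap of $X$. At most two points of $G$ lie in cells of $U$. The other points lie in cells from a single gap of $U$, at most two per cell. Hence
\[
\sum_{x\in G}W'(X\cup\{x\})\le\bigl(2\omega(a,b-1)+2\omega(a-1,b)\bigr)W(U)=W'(X).
\]
The sets of size $n+r$ with positive weight have $a=b=0$, so $\mu(W')=\binom nr2^{n-r}\mu(W)$. Also $W'(\emptyset)=2^{n+r}\binom{n+r}rW(\emptyset)$. The cost is therefore multiplied by
\[
4^r\prod_{i=1}^r\left(1+\frac r{n-r+i}\right)\le4^r\prod_{i=1}^r\left(1+\frac ri\right)=4^r\binom{2r}r\le16^r.\qedhere
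\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $k=\min\{n,h(N)\}-3$. It suffices to show $\kappa(n,N)\le2\cdot16^{n-k}$. If $k<n/2$, this follows from Lemma~\ref{lem:catalan}. Otherwise $k\ge3$, and Lemma~\ref{lem:construction} with $L=4$ gives $\kappa(k,\tw_k(2))\le2$. Since $N\ge\tw_{k+1}(2)\ge2\tw_k(2)$, Lemma~\ref{lem:double} with $r=n-k$ finishes the proof.
\end{proof}

\subsection{Final Proof Step}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Suppose that $h\ge n$, and let $x=\log^{(n-2)}N\ge2$. Theorem~\ref{thm:lower}(a) and \eqref{eq:range} give $V\ge1+\Omega(1/x)$. If $x\ge16$, apply Lemma~\ref{lem:construction} with the largest $L$ such that $L+6\log L\le x$. This gives $V\le1+O(1/x)$. If $x<16$, the same bound follows from Theorem~\ref{thm:small}.

Suppose that $h<n$. The upper bound is Theorem~\ref{thm:small}. The lower bound is Theorem~\ref{thm:lower}(b) when $n-h\ge24000$. Otherwise it follows from part (a), since $M_{n-2}\le4$.

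Finally, suppose that $V(n,N)\le1+\eps$ with $\eps\le10^{-10}$. Part (a) gives $M_{n-2}\ge10^{-9}/\eps\ge10$. By \eqref{eq:range}, this forces $h\ge n$ and $\log^{(n-2)}N\ge10^{-9}/\eps-3\ge10^{-10}/\eps$. The upper bound of the corollary was proved in Section~\ref{sec:universal}.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item We do not determine the leading constant. For fixed $n$, does $\eps\log^{(n-2)}N^*(n,\eps)$ converge as $\eps\to0$? Our bounds place every limit point between $10^{-10}$ and $1$.
\item For die guessing, our upper and lower bounds on the excess advantage differ by a factor $O(n^2)$ when $h(N)\ge n$. What is the true dependence on $n$?
\item Rank prediction pays a large reward with a small probability. What is the cardinal complexity when rewards lie in $[0,1]$ and the error is additive? Our upper bound applies to this setting, but our uniform lower bound does not.
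\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BNSV} M. Bun, K. Nissim, U. Stemmer, and S. Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015. arXiv:1504.07553.
\bibitem{Cover} T. M. Cover. Pick the largest number. In \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{Diamond} B. E. Diamond. A generalized Cover's problem. arXiv:1804.06487, 2018.
\bibitem{EHR} P. Erd\H{o}s, A. Hajnal, and R. Rado. Partition relations for cardinal numbers. \emph{Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.
\bibitem{Ferguson} T. S. Ferguson. Who solved the secretary problem? \emph{Statistical Science}, 4(3):282--296, 1989.
\bibitem{Gnedin} A. V. Gnedin. A solution to the game of googol. \emph{Annals of Probability}, 22(3):1588--1595, 1994.
\bibitem{GST} N. Gravin, E. Sun, and Z. G. Tang. Online ordinal problems: Optimality of comparison-based algorithms and their cardinal complexity. In \emph{FOCS}, 2023. arXiv:2204.01418.
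\bibitem{Jakobsen} S. K. Jakobsen. A numbers-on-foreheads game. arXiv:1502.02849, 2015.
\bibitem{JSC} S. K. Jakobsen, T. B. S{\o}rensen, and V. Conitzer. Timeability of extensive-form games. In \emph{ITCS}, 2016. arXiv:1502.03430.
\bibitem{KLMNS} H. Kaplan, K. Ligett, Y. Mansour, M. Naor, and U. Stemmer. Privately learning thresholds: Closing the exponential gap. In \emph{COLT}, 2020. arXiv:1911.10137.
\bibitem{MSM} S. Moran, M. Snir, and U. Manber. Applications of Ramsey's theorem to decision tree complexity. \emph{Journal of the ACM}, 32(4):938--949, 1985.
\bibitem{Pred1} A unifying LP framework for secretaries with predictions. arXiv:2612.13514, 2026.
\bibitem{Pred2} Secretary with predictions: Optimal robustness under perfect consistency. arXiv:2612.14669, 2026.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Fix a set $S$ and an integer $T\ge30$. A view is \emph{long} if it has $m\ge400T$ positions. For a long view put $\ell=\lfloor m/20\rfloor$, so that $\ell\ge20T$.

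\subsection{The Structure of a Long View}

The \emph{core} of a long view consists of the positions $c$ with $3\ell<c\le m-3\ell$. A \emph{core pair} is a pair $(c,c')$ of core positions with $c'\ge c+T$.

\begin{definition}
A long view is
\begin{itemize}
\item \emph{spread} if $y_{2\ell}<y_{m+1-2\ell}$;
\item \emph{thick} if there are positions $p\le q$, an interval $J$ of $\ell$ positions containing neither $p$ nor $q$, and a threshold $\theta\in\{\alpha,\frac{\alpha+\beta}2,\beta\}$, where $[\alpha,\beta)=\blk{y_p}{y_q}$, such that at least $T$ values in $J$ are below $\theta$ and at least $T$ are not;
\item \emph{left-regular with $t$ outliers}, where $0\le t<T$, if every core pair $(c,c')$ has $y_c<y_{c'}$, and exactly $t$ values of the window lie to the left of $\blk{y_c}{y_{c'}}$.
\end{itemize}
Values are counted with multiplicity, and \emph{right-regular} is defined symmetrically.
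\end{definition}

In the definition of thickness it is enough to find an interval $J$ with at least $\ell$ positions, since $\ell\ge2T$ allows us to shrink it.

\begin{lemma}\label{lem:structure}
A long view that is spread and not thick is left-regular or right-regular.
\end{lemma}

\begin{proof}
Let $p=2\ell$, $q=m+1-2\ell$, and $A=\blk{y_p}{y_q}$. There are at least $\ell$ positions strictly between $p$ and $q$. Since the view is not thick, one half of $A$ contains fewer than $T$ of their values. By symmetry, assume it is the right half. Let $A_0$ be the left half, and let $w$ be the last position with $y_w\in A_0$. Then $w\ge q-T>m-3\ell$, so all core values lie in $A_0$.

Let $t$ be the number of values to the left of $A$. Clearly $t<2\ell$. We have $A=\blk{y_w}{y_q}$, and at least $m-5\ell\ge\ell$ of the positions $1,\dots,w-1$ have values in $A$. If $t\ge T$, these $w-1$ positions and the left end of $A$ would make the view thick. So $t<T$.

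Now take a core pair $(c,c')$, and let $B=\blk{y_{t+1}}{y_c}\subseteq A_0$. Consider the positions $c+1,\dots,m$, of which there are at least $3\ell$. The last $2\ell$ of them have values to the right of $B$. Since the view is not thick, fewer than $T$ of them have values in $B$. Hence $y_{c'}\notin B$, and in particular $y_c<y_{c'}$. The interval $\blk{y_c}{y_{c'}}$ meets $B$ and is not contained in it, so
\[
B\subseteq\blk{y_c}{y_{c'}}\subseteq A.
\]
It therefore contains $y_{t+1}$ and none of $y_1,\dots,y_t$.
\end{proof}

The side can be read from any three positions $c_1<c_2<c_3$ such that $(c_1,c_2)$ and $(c_2,c_3)$ are core pairs. In a left-regular view, $y_{c_1}$ belongs to $\blk{y_{c_2}}{y_{c_3}}$, and hence to its left half. Therefore
\begin{equation}\label{eq:side}
\delta(y_{c_1},y_{c_2})<\delta(y_{c_2},y_{c_3}).
\end{equation}
In a right-regular view the opposite strict inequality holds. In particular, no view is both.

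\subsection{The Trajectory}

The \emph{trajectory} of $S$ is the following sequence of views. It depends only on $S$ and $T$.

\begin{tcolorbox}[frame empty]
Start from the initial view. While the view is long and not thick:
\begin{itemize}
\item if it is left-regular with no outliers, perform a left descent;
\item if it is left-regular with $t\ge1$ outliers, \emph{trim} it by discarding the first $8t$ positions and keeping $\phi$;
\item if it is right-regular, do the same from the right.
\end{itemize}
\end{tcolorbox}

\begin{lemma}\label{lem:trajectory}
The trajectory is well defined, each of its views has $y_1<y_m$, and it contains at most $h$ descents.
\end{lemma}

\begin{proof}
The initial view has distinct values. Consider a step from a left-regular view, and take the core pair $c=\lfloor m/2\rfloor$, $c'=c+T$. Their values remain distinct after the step. This is clear for a trim. For a descent, $y_1$ lies with $y_c$ in the left half of $\blk{y_c}{y_{c'}}$, so $\delta(y_1,y_c)<\delta(y_1,y_{c'})$.

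Both $c$ and $c'$ have at least $8\ell$ positions on either side, and the step removes at most $8T\le\ell$ positions. So the next view has distinct end values and, if it is long, it is spread. The right-regular case is symmetric. By Lemma~\ref{lem:structure}, one of the rules therefore always applies.

A regular view has at least four distinct values, since its core contains four positions at mutual distance at least $T$. By \eqref{eq:range}, its depth is at most $h-1$. This bounds the number of descents.
\end{proof}

\paragraph{Following the Trajectory.} The player chooses a spacing $s$ and a uniformly random residue modulo $s$. She opens all indices in that residue class, which we call the \emph{grid}. Suppose that she knows the current view of the trajectory, that it is not the last one, and that $T\le s\le4\ell$. She then finds the next view as follows.

The core has at least $14\ell$ positions, so it contains three consecutive grid positions $c_1<c_2<c_3$. She determines the side by \eqref{eq:side}. Say it is the left side, and let $\theta$ be the left end of $\blk{y_{c_1}}{y_{c_2}}$. The outliers are exactly the values below $\theta$. She opens positions $1,2,\dots$ until she sees a value that is not an outlier. This tells her $t$ and $y_1$, which determine the next view.

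The positions she has just opened all leave the window: she opens only position $1$ if $t=0$, and $t+1\le8t$ positions otherwise. So at the start of each step, \emph{the only open indices in the window are grid indices}.

Each of the three players below is built on this procedure. After a wrong guess, or past the end of the trajectory, an instruction may be impossible to carry out, and the player then stops. Since the score never decreases, this does not affect our bounds.

\subsection{Three Players}

\begin{lemma}\label{lem:thick}
There is a player whose expected score is at least $2^T$ whenever the trajectory ends in a thick view.
\end{lemma}

\begin{proof}
The player guesses the size $m$ of the last view, choosing each $m\in[400T,n]$ with probability at least $1/m^2$. She uses the spacing $s=\lfloor m/20\rfloor+1$ and follows the trajectory until the window has at most $m$ positions. She then guesses $p$, $q$, $J$, and one of the three thresholds, uniformly at random. She opens $p$ and $q$ if they are hidden, and tests $J$.

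Fix a witness of thickness. Its interval $J$ has $s-1$ indices, so the grid misses it with probability $1/s\ge1/m$. With probability at least $1/(3m^6)$, the grid misses $J$ and all guesses are right. The score is then at least $\binom\ell T\ge(\ell/T)^T\ge x^T$, where $x=m/(21T)\ge19$. The expected score is thus at least
\[
\frac{x^T}{3m^6}=\frac{x^{T-6}}{3(21T)^6}\ge\frac{19^{T-6}}{3(21T)^6}.
\]
The last expression exceeds $2^{44}$ at $T=30$ and more than doubles with each increment of $T$.
\end{proof}

Let $\tau$ be the sum of the numbers of outliers over all trims of the trajectory.

\begin{lemma}\label{lem:trim}
There is a player whose expected score is at least $2^{\tau/13}$.
\end{lemma}

\begin{proof}
The player follows the trajectory with spacing $s=20T$, but changes the way she opens the end of the window. At the start she picks one of five modes uniformly at random. We describe them for the left side; on the right, positions are counted from the other end. All tests use the threshold $\theta$ that identifies the outliers. If a prescribed test contains a grid index, she simply opens its hidden indices instead.

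\begin{itemize}
\item \emph{Pair mode $r\in\{0,1\}$.} If the index in $[n]$ at position $1$ is congruent to $r$ modulo $2$, she first tests positions $\{1,2\}$. She then continues as before.
\item \emph{Block mode $k\in\{0,1,2\}$.} She opens positions one by one as before, but not beyond position $2^k$. If position $2^k$ is an outlier, she tests the blocks of positions $(z,8z]$ for $z=2^k,\ 8\cdot2^k,\ 8^2\cdot2^k,\dots$ until she sees a value that is not an outlier.
\end{itemize}

In every mode she learns $t$ and $y_1$. If $t\ge1$, she opens only positions among the first $8t$, because a block $(z,8z]$ is reached only when $z\le t$. These positions are discarded. If $t=0$, she opens only position $1$, except that pair mode $r$ may also open position $2$. That index then becomes an end of the window. It is not congruent to $r$, and it is removed in the next step on that side. Hence nothing but a grid index can obstruct a prescribed test.

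Consider a trim with $t$ outliers. If $t=1$, one of the pair modes tests $\{1,2\}$, for a factor $2$. If $t\ge2$, let $z$ be the power of two with $t/4<z\le t/2$. One of the block modes tests $(z,8z]$. This block contains at least $t/2$ outliers and at least $t$ other values. Since $\binom{a+b}a\ge2^{\min\{a,b\}}$, the factor is at least $2^{t/2}$.

In either case the test involves at most $4T$ consecutive indices, which are determined by the trajectory. The grid misses them with probability at least $4/5$, independently of the mode. So the trim contributes at least $\frac15\cdot\frac45\cdot\frac t2\ge\frac t{13}$ to the expected logarithm of the score. Summing over the trims and applying Jensen's inequality proves the lemma.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $T=30$. There is a player whose expected score is at least $1+1/(2\cdot12000^2M_{n-2})$ whenever the trajectory has no trim and no thick view.
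\end{lemma}

\begin{proof}
The player follows the trajectory with spacing $20T$ until the view is no longer long. It then has $m<12000$ positions and depth $n-m$, and $y_1<y_m$ by Lemma~\ref{lem:trajectory}. She applies Lemma~\ref{lem:short}: she opens all hidden positions except $i',i'+1$, and tests this pair if both are hidden.

The pair $i,i+1$ of that lemma does not depend on the grid, so the grid misses it with probability at least $1/2$. Independently of this, the procedure succeeds with probability at least $1/(m^2M_{n-2})$. When both events occur, the score is $2$.
\end{proof}

\subsection{Combining the Players}

For part (a), take $T=30$ and run one of the three players at random. The trajectory of any $S$ ends in a thick view, or has $\tau\ge1$, or satisfies the hypothesis of Lemma~\ref{lem:clean}. Every player scores at least $1$. So the expected score is at least
\[
1+\frac13\min\left\{2^{30}-1,\ 2^{1/13}-1,\ \frac1{2\cdot12000^2M_{n-2}}\right\}\ge1+\frac{10^{-9}}{M_{n-2}}.
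\]

For part (b), put $D=n-h\ge24000$ and $T=\lfloor D/800\rfloor\ge30$. Run one of the first two players at random. If the trajectory ends in a thick view, the first has expected score at least $2^T$. Otherwise it ends with fewer than $400T\le D/2$ positions. Its descents have removed at most $h$ indices and its trims have removed $8\tau$, so
\[
n\le D/2+h+8\tau.
\]
Thus $\tau\ge D/16$, and the second player has expected score at least $2^{D/208}\ge2^T$. In both cases the mixture has expected score at least $2^{T-1}\ge2^{D/1000}$.

Both parts of Theorem~\ref{thm:lower} now follow from Lemma~\ref{lem:probing}.\qed

\end{document}
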